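# When temporary immunity restores the epidemic threshold: the SIRS process on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which degree distributions give the SIRS process a subcritical phase on Galton–Watson trees and on the configuration model. For every finite positive rate of immunity loss, such a phase exists if and only if $\mathbb E\exp(D^b)<\infty$ for some $b>0$. The corresponding condition for the contact process is a finite exponential moment, so temporary immunity changes the criterion. We also prove that, however slowly immunity is lost, the infection survives for time $e^{\Theta(n)}$ on the configuration model whenever the SIR epidemic is supercritical, and that every supercritical Galton–Watson tree of finite mean has a strong survival phase.

## 1. Introduction

In the SIRS process each vertex of a graph is susceptible, infected or recovered. An infected vertex recovers at rate $1$ and transmits along each incident edge at rate $\lambda$. A transmission infects the other endpoint if it is susceptible. A recovered vertex becomes susceptible at rate $\rho\in(0,\infty)$. The survival time $T$ is the first time at which no vertex is infected. The limit $\rho=\infty$ is the contact (SIS) process. Unlike the contact process, SIRS is not monotone.

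### Previous results

For the contact process on Galton–Watson trees and the configuration model, Huang and Durrett [8] and Bhamidi, Nam, Nguyen and Sly [1] proved that a subcritical phase exists if and only if the degree distribution has an exponential moment. The contact process dominates SIRS, so this condition is sufficient for SIRS. To my knowledge, no weaker sufficient condition was known.

Friedrich, Göbel, Klodt, Krejca and Pappik [5] proved that SIRS survives only polynomially long on stars (sharpened in [11]), but exponentially long on expanders of diverging degree. Ferreira, Sander and Pastor-Satorras [4] had predicted that immunity restores a positive threshold for power laws with large exponent. He, Dhara and Mukherjee [7] disproved this: for every power-law exponent above $2$ and all $\lambda,\rho,\delta>0$, they showed $T\ge\exp(n^{1-\delta})$ with high probability. See also [2] for exponents above $3$, and [6] for connected stars.

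Lam and Nguyen [10] proved $T=e^{\Theta(n)}$ for all $\lambda,\rho$ when $\limsup k^2\mathbb P(D\ge k)=\infty$, and for general supercritical degree distributions when both $\lambda$ and $\rho$ are large. On trees with mean offspring $m$, they proved strong survival for large $\lambda$ under a tail condition and the assumption $\rho>1/(\sqrt m-1)$. They left the case of arbitrary $\rho>0$ open.

### New results

Say that $X\ge0$ has a *stretched-exponential moment* if $\mathbb E\exp(X^b)<\infty$ for some $b>0$. Throughout, $\rho\in(0,\infty)$ is arbitrary and fixed.

On a Galton–Watson tree we start with the root infected and all other vertices susceptible. The process *survives strongly* if, for almost every infinite tree, the root is infected at arbitrarily late times with positive probability.

**Theorem 1.** Let the offspring variable $\xi$ have mean $m\in(1,\infty)$.

- **(a)** If $\xi$ has a stretched-exponential moment, then for every $A\ge1$ there is $\lambda_0>0$ such that $\mathbb ET^A<\infty$ for all $\lambda\le\lambda_0$. In particular, the infection dies out almost surely.
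- **(b)** If $\xi$ has no stretched-exponential moment, the process survives strongly for every $\lambda>0$.
- **(c)** In either case, it survives strongly for every $\lambda>1/(\sqrt m-1)$.

Let $G_n$ be the configuration model with $n$ i.i.d. degrees distributed as $D$, where $0<\mathbb ED<\infty$. (Add one half-edge if the total is odd.) Let $\mathbb P(\xi=k)=(k+1)\mathbb P(D=k+1)/\mathbb ED$. We write "whp" for "with probability tending to $1$".

**Theorem 2.** Suppose $m=\mathbb E\xi\in(1,\infty]$, and start with all vertices of $G_n$ infected.

- **(a)** If $D$ has a stretched-exponential moment, then for every $\varepsilon>0$ there is $\lambda_0>0$ such that $T\le n^\varepsilon$ whp for every $\lambda\le\lambda_0$. If $D$ is unbounded, then also $T\ge n^c$ whp for some $c=c(\lambda,\rho,D)>0$.
- **(b)** If $D$ has no stretched-exponential moment, then $T=e^{\Theta(n)}$ whp for every $\lambda>0$.
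- **(c)** In either case, $T=e^{\Theta(n)}$ whp for every $\lambda>1/(m-1)$.

Thus for tails $\exp(-k^b)$ with $0<b<1$, the contact process has threshold zero, but immunity of any positive mean duration creates a subcritical phase. For log-normal and power-law tails, no finite mean duration does.

The value $1/(m-1)$ is the SIR threshold, and it cannot be lowered uniformly in $\rho$ (see the final remark). I do not prove that a single critical value separates the two phases.

The reason for the criterion is as follows. For small $\lambda$, a random subtree holds the infection for time $t$ with probability about $t^{-A}$, where $A$ is large but finite. A vertex of degree $d$ must therefore stay silent for time about $d^{1/A}$ before its neighbourhood clears. This has probability about $\exp(-d^{1/A})$.

Sections 2–4 prove the upper bounds, using a new monotone process that dominates SIRS and retains these silent periods. Section 5 proves parts (b), and Section 6 proves parts (c).

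### Conventions

Constants $c,C$ may change from line to line. The usual graphical construction has independent Poisson *recovery marks* (rate $1$) and *waning marks* (rate $\rho$) at vertices, and *arrows* (rate $\lambda$) on directed edges. A given path of length $r$ carries a time-ordered sequence of arrows in $[0,t]$ with probability at most
$$(\lambda t)^r/r!.\tag{1}$$
In particular, on the trees of Theorem 1 only finitely many vertices are infected by any finite time.

In $G_n$, given degrees with total $\Sigma$, any $j$ prescribed disjoint pairs of half-edges are matched with probability
$$\prod_{i=1}^j(\Sigma-2i+1)^{-1}\le(2e/\Sigma)^j\le(C/n)^j.\tag{2}$$
The first inequality holds because the geometric mean of the numbers $\Sigma-2i+1$ is at least $((\Sigma/2)!)^{2/\Sigma}$. The second holds whp.

## 2. A monotone process above SIRS

In Sections 2–4 assume $\lambda\le1/2$, and put $\alpha=2\lambda$ and $\beta=\rho+1$.

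The *envelope* on a finite rooted tree gives each node $v$ a state $X_v\in\{0,1,2\}$. The set of nonzero nodes is always closed under taking ancestors. Each node $v$ has three independent Poisson clocks.

- **Arrows into $v$**, at rate $\alpha$: if the parent of $v$ has state $2$, set $X_v=2$.
- **Up marks**, at rate $\beta$: if $X_v=1$, set $X_v=2$.
- **Down marks**, at rate $\kappa_v>0$: set $X_v=0$ if all children of $v$ have state $0$, and set $X_v=1$ otherwise.

Each update preserves the coordinatewise order, so the envelope is monotone. A node in state $1$ is silent: it cannot activate its children.

For a vertex $o$ of a finite multigraph $G$, the *path tree* $\mathcal P_o$ has as its nodes the self-avoiding paths from $o$, ordered by extension. Write $d_\gamma$ for the degree in $G$ of the endpoint of $\gamma$.

**Lemma 3.** There are rates $\kappa_\gamma\in[1/(4d_\gamma+4),1]$ with the following property. Run independent envelopes on the trees $\mathcal P_o$, each started with its root in state $2$ and all other nodes in state $0$. SIRS on $G$, from any initial configuration, can be coupled to them so that whenever $x$ is infected, $X_\gamma\ge1$ for some path $\gamma$ from an initially infected vertex to $x$.

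*Proof.* The idea is to decide in advance whether the next infection of a vertex will end before it transmits.

Let $\gamma$ end at a vertex $x$ of degree $d$, and put $\theta=1/(2d+2)$. A *coin* for $\gamma$ shows "send" with probability $1/2$, "recover" with probability $\theta$, and "pass" otherwise. Give $\gamma$ the following independent clocks:

- *ticks* at rate $\alpha$ on each half-edge at $x$;
- recovery marks at rate $1-\alpha d\theta\in[1/2,1]$;
- waning marks at rate $\rho$.

Every tick and every mark carries an independent coin. The *stored coin* of $\gamma$ is the coin of its most recent recovery or waning mark. Before the first such mark it is an extra independent coin.

*Construction of SIRS.* Each non-susceptible vertex $x$ has a label, which is a path $\gamma$ ending at $x$. Initial labels are trivial paths. The vertex obeys only the clocks of its label, and recovery and waning marks act as usual.

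At a tick, an infected vertex reads a coin. It reads the stored coin if this is the first tick of its current infection, and the tick's own coin otherwise. On "recover" it recovers. On "send" it transmits along the half-edge of the tick. If this infects a vertex $y\notin\gamma$, the label of $y$ is $\gamma$ extended by that edge. If it infects $y\in\gamma$, the label of $y$ is the initial segment of $\gamma$ ending at $y$.

No coin is read twice. Indeed, between two infections of $x$ with label $\gamma$ there is a waning mark of $\gamma$, which replaces the stored coin. Coins affect the epidemic only when read, so each coin read is independent of the epidemic's past. An infected vertex therefore recovers at rate $(1-\alpha d\theta)+\alpha d\theta=1$ and transmits at rate $\alpha/2=\lambda$ per edge. This is the SIRS process.

*Construction of the envelopes.* The arrows into a child of $\gamma$ are the ticks of $\gamma$ on the corresponding half-edge. The down marks of $\gamma$ are its recovery marks whose coin shows "recover", so $\kappa_\gamma=(1-\alpha d\theta)\theta$. All other recovery marks and all waning marks are up marks. Add independent up marks to bring their total rate to $\beta$.

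We check that two properties are preserved.

1. If $x$ is infected with label $\gamma$, then $X_\gamma\ge1$.
2. If $X_\gamma=1$, then the stored coin of $\gamma$ shows "recover". Moreover, if $x$ is infected with label $\gamma$, its current infection has had no tick.

The state $X_\gamma$ drops only at a down mark. Such a mark ends any infection with label $\gamma$ and stores "recover". While $X_\gamma=1$, every other mark raises the state to $2$, and any new infection with label $\gamma$ ends at its first tick. So property 2 is preserved, and label $\gamma$ transmits only when $X_\gamma=2$.

The label of a newly infected vertex is then either a child of $\gamma$, which the same tick sets to $2$, or an ancestor of $\gamma$, which is already nonzero. So property 1 is preserved. ∎

## 3. A recursion for high moments

Let $\mathcal T_v$ be the subtree rooted at $v$. The *fed envelope* on $\mathcal T_v$ is the envelope in which every arrow into $v$ sets $X_v=2$. It dominates the restriction of the envelope to $\mathcal T_v$. The device of a permanently active parent comes from [1].

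Let $\tau_v$ be the time the fed envelope takes to reach the zero configuration, starting with $v$ in state $2$ and all other nodes in state $0$. Fix an integer $A\ge3$ and put $M_v=\mathbb E\tau_v^A$.

**Proposition 4.** Suppose $v$ has $k\ge1$ children and $\kappa=\kappa_v\le1$. For every $s\ge1$,
$$M_v\le C\left(\frac{ks\,e^{(\beta+1)s}}{\kappa^2}\right)^{A}\prod_{u\text{ child of }v}\left(1+\frac{2^A\alpha M_u}{s^{A-1}}\right),$$
where $C$ depends only on $A$ and $\rho$. The down rates at other nodes are arbitrary.

What matters is that the bound is affine in each $M_u$ and gains the factor $s^{A-1}$. The proof uses a renewal estimate.

**Lemma 5.** Consider a finite continuous-time Markov chain with a *bottom* state that is accessible from every state and is left at rate $\nu>0$. Let $\sigma$ be the length of an excursion from the bottom, $\pi$ the stationary probability of the bottom, and $\zeta$ its hitting time from stationarity. Let $p(t)$ be the probability of being at the bottom at time $t$ when started there.

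Assume $g(t):=p(t)/\pi-1\ge0$, and put $I_j=j\int_0^\infty t^{j-1}g(t)\,dt$. Then for integers $j\ge1$,
$$\mathbb E\zeta^j=\frac{\pi\nu\,\mathbb E\sigma^{j+1}}{j+1},\qquad I_j\le\mathbb E\zeta^j\le C_j\,(I_j+I_1^j).$$

*Proof.* By renewal theory, $\pi=1/(1+\nu\mathbb E\sigma)$, and $\zeta$ has an atom $\pi$ at $0$ and density $\pi\nu\mathbb P(\sigma>t)$. This gives the identity.

Stationarity and the strong Markov property give $\pi=\mathbb E[p(t-\zeta);\zeta\le t]$. Equivalently,
$$\mathbb P(\zeta>t)=\mathbb E[g(t-\zeta);\zeta\le t].$$
Multiply by $jt^{j-1}$ and integrate:
$$\mathbb E\zeta^j=j\,\mathbb E\int_0^\infty(x+\zeta)^{j-1}g(x)\,dx.$$
The right side is at least $I_j$ and at most $2^j\big(I_j+jI_1(\mathbb E\zeta^j)^{1-1/j}\big)$. Since $\mathbb E\zeta^j<\infty$, the upper bound follows. ∎

*Proof of Proposition 4.* Put $z_u=\alpha M_u/s^{A-1}$.

**Step 1: clearing one child.** Let $e_u$ be the probability that the stationary fed envelope on $\mathcal T_u$ visits zero during $[0,s]$. The formula for the law of $\zeta$ gives
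$$\delta:=\frac1{e_u}-1=\frac{\alpha\mathbb E(\tau_u-s)_+}{1+\alpha\mathbb E(\tau_u\wedge s)}\le\frac{\alpha\mathbb E[\tau_u;\tau_u>s]}{1+\alpha s\mathbb P(\tau_u>s)}.$$
The last numerator is at most $z_u$, so $\delta\le z_u$. By Hölder's inequality it is also at most $\alpha M_u^{1/A}\mathbb P(\tau_u>s)^{1-1/A}$. Using $1+y\ge y^{1-1/A}$ in the denominator gives $\delta^A\le z_u$. Hence
$$e_u^{-A}\le1+2^A\max(\delta,\delta^A)\le1+2^Az_u.\tag{3}$$

**Step 2: reduction to one child.** Let $Y$ be the fed envelope on $\mathcal T_v$, modified so that a down mark at $v$ always sets the state of $v$ to $1$. The state of $v$ is then autonomous. So the restriction $Y^u$ of $Y$ to $\{v\}\cup\mathcal T_u$ is itself a Markov chain.

These chains are monotone. Their bottom state has $v$ in state $1$ and all other nodes in state $0$, and it is left at rate $\nu=\alpha+\beta$. Monotonicity gives $g\ge0$, so Lemma 5 applies. Use its notation for $Y$, and add a subscript $u$ for $Y^u$.

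Put $B_u=e^{\nu s}\prod_{w\ne u}e_w^{-1}\ge1$, where $w$ ranges over the children of $v$. We claim
$$\pi\ge\pi_u/B_u.\tag{4}$$
Run $Y$ and the fed envelopes on the subtrees $\mathcal T_w$ jointly in stationarity, with the latter dominating. The following events depend on disjoint sets of clocks or disjoint time intervals, so they are independent:

- $Y^u(0)$ is at the bottom;
- there is no up mark at $v$ and no arrow into $v$ during $[0,s]$;
- for each $w\ne u$, the fed envelope on $\mathcal T_w$ visits zero during $[0,s]$.

On their intersection $v$ is silent throughout $[0,s]$, so a child subtree that becomes zero stays zero. Thus $Y(s)$ is at the bottom, which proves (4).

Next, run $Y$ from the bottom and from stationarity with the same clocks. Then $p(t)-\pi$ is the probability that the first copy is at the bottom and the second is not. On this event the same is true of some restriction $Y^u$. Therefore $\pi g\le\sum_u\pi_ug_u$, and (4) gives $g\le\sum_uB_ug_u$.

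Apply Lemma 5 with $j=A-1$:
$$\mathbb E\zeta^j\le C\Big(\sum_uB_u\mathbb E\zeta_u^j+\Big(\sum_uB_u\mathbb E\zeta_u\Big)^j\Big)\le Ck^{j-1}\sum_uB_u^j\,\mathbb E\zeta_u^j.$$
Divide by $\pi$ and use (4) in each term. The identity in Lemma 5 then gives
$$\mathbb E\sigma^A\le Ck^{A-2}\sum_uB_u^A\,\mathbb E\sigma_u^A.\tag{5}$$

**Step 3: the one-child chain.** Start an excursion of $Y^u$, and start the fed envelope on $\mathcal T_u$ from zero. The excursion is over by the first down mark at $v$ that finds this fed envelope at zero.

Before that mark, the fed envelope spends an $\mathrm{Exp}(\kappa)$ time at zero and makes $N$ excursions. Here $N$ is geometric on $\{0,1,\dots\}$ with mean $\alpha/\kappa$, and is independent of the excursion lengths. Since $\mathbb EN^A\le C\alpha\kappa^{-A}$,
$$\mathbb E\sigma_u^A\le C\kappa^{-A}(1+\alpha M_u)\le C\kappa^{-A}s^{A-1}(1+z_u).\tag{6}$$

**Step 4: removing the modification.** The fed envelope on $\mathcal T_v$ agrees with $Y$ before time $\tau_v$. Each visit of $Y$ to the bottom contains a down mark at $v$ with probability $\kappa/(\kappa+\nu)$, and $\tau_v$ is no later than such a mark.

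So $\tau_v$ is dominated by a sum of independent copies of $\sigma+\mathrm{Exp}(\kappa+\nu)$, whose number is an independent geometric variable of mean $(\kappa+\nu)/\kappa$. Hence $M_v\le C\kappa^{-A}(1+\mathbb E\sigma^A)$. Combine this with (3), (5), (6) and $\nu\le\beta+1$. ∎

On a path tree, possibly truncated, take $s=(d_v+1)^{2/(A-1)}$. We obtain
$$M_v\le K(d_v)\prod_u\left(1+\frac{2^A\alpha M_u}{(d_v+1)^2}\right),\qquad K(d)=\exp\big(C(d+1)^{2/(A-1)}\big),\tag{7}$$
with $C=C(A,\rho)$. This also holds at leaves, where $M_v=A!/\kappa_v^A$.

## 4. The subcritical phase

Suppose the stretched-exponential moment of order $b$ is finite. Take $A$ so large that $2/(A-1)<b$. Then $K(\xi+1)$, or $K(D)$ in the setting of Theorem 2, has moments of all orders.

### Proof of Theorem 1(a)

Truncate the tree at generation $r$. It is its own path tree from the root. Put $Q=\mathbb EK(\xi+1)$. Iterating (7) and using independence of the subtrees gives $\mathbb EM_{\rm root}\le a_r$, where
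$$a_0=Q,\qquad a_{r+1}=\mathbb E\left[K(\xi+1)\left(1+\frac{2^A\alpha a_r}{\xi+1}\right)^{\xi}\right]\le Q\exp(2^A\alpha a_r).$$
If $2^A\alpha eQ\le1$, then $a_r\le eQ$ for all $r$. By Lemma 3, the survival time $T_r$ on the truncated tree satisfies $\mathbb ET_r^A\le eQ$.

In the usual graphical construction, $\liminf T_r\ge T$, because only finitely many vertices are infected in bounded time. Fatou's lemma gives $\mathbb ET^A\le eQ$. ∎

### Proof of the upper bound in Theorem 2(a)

Take also $A\ge4/\varepsilon$.

**A bound for any graph.** Truncate $\mathcal P_o$ at depth $r$. For a subtree $S$ containing the root, put
$$w(S)=\prod_{\gamma\in S}K(d_\gamma)\prod_{\gamma\in S\setminus\{\rm root\}}\frac{2^A\alpha}{(d_{\gamma^-}+1)^2},$$
where $\gamma^-$ is the parent of $\gamma$. Expanding (7) gives $M_{\rm root}\le\sum_Sw(S)$.

For $\gamma$ at depth $r$, let $P_\gamma$ be the probability that $\gamma$ ever becomes nonzero in the truncated envelope. This probability does not depend on $\kappa_\gamma$. For every value of $\kappa_\gamma$, applying (7) at the other nodes gives
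$$P_\gamma M_\gamma\le M_{\rm root}\le\sum_{S\not\ni\gamma}w(S)+M_\gamma\sum_{S\ni\gamma}w(S).$$
The first inequality holds because, once $\gamma$ is nonzero, the root stays nonzero until the next down mark at $\gamma$. Letting $\kappa_\gamma\to0$, so that $M_\gamma\to\infty$, shows $P_\gamma\le\sum_{S\ni\gamma}w(S)$.

The truncated and full envelopes agree until depth $r$ is reached. So the envelope on $\mathcal P_o$ is nonzero at time $t$ with probability at most
$$t^{-A}\sum_Sw(S)+\sum_{|S|>r}|S|\,w(S).\tag{8}$$

**Two properties of $G_n$.** There are constants $c,\eta\in(0,1)$, independent of $\lambda$, such that the following hold whp with $r=\lfloor c\log n\rfloor$.

**(G1)** Any two vertices are joined by at most two self-avoiding paths of length at most $r$.

**(G2)** Every rooted tree $H\subset G_n$ satisfies
$$W(H):=\prod_{x\in H}K(D_x)^2\prod_{x\in H\setminus\{\rm root\}}\frac{\eta}{D_{x^-}+1}\le n^2.$$

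If (G1) fails, the union of three such paths is connected and has two independent cycles. It therefore contains a theta graph, a figure eight, or two cycles joined by a path. Each of these has maximum degree at most $4$ and consists of a path on $j\le3r$ vertices together with two more edges. By (2), the expected number of such subgraphs given the degrees is at most
$$\sum_{j\le3r}j^4\Big(\sum_xD_x^4\Big)^j(C/n)^{j+1}.$$
This is $o(1)$ whp if $c$ is small.

For (G2), choose a constant $Q\ge1$ that whp bounds $(C/n)\sum_yD_yK(D_y)^2$, where $C$ is the constant in (2). Put $\eta=1/(eQ)$. Define
$$z_0=0,\qquad z_{h+1}=\frac Cn\sum_yD_yK(D_y)^2\left(1+\frac{\eta z_h}{D_y+1}\right)^{D_y}\le Qe^{\eta z_h}.$$
Thus $z_h\le eQ$. The quantity $z_h$ bounds the total weight of all possible trees with at most $h$ levels attached to a given half-edge, with a factor $C/n$ for each pairing. By (2), the conditional expectation of $\sum_HW(H)$ is at most $e\sum_oK(D_o)^2$, which is $O(n)$ whp. Markov's inequality gives (G2).

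**Conclusion.** Put $\vartheta=2^A\alpha e/\eta$. Then
$$w(S)=\vartheta^{|S|-1}\left[\prod_{S}K(d_\gamma)\prod_{S\setminus\{\rm root\}}\frac{\eta}{d_{\gamma^-}+1}\right]\left[\prod_{S\setminus\{\rm root\}}\frac1{e(d_{\gamma^-}+1)}\right].$$

For each vertex $x\ne o$ that is the endpoint of a path in $S$, choose a shortest such path and keep its last edge. These edges form a tree $H\subset G_n$ rooted at $o$. By (G1), each vertex is the endpoint of at most two paths in $S$. So the first bracket is at most $W(H)\le n^2$.

The second bracket sums over $S$ to at most $e$. This follows by induction on the depth, since $(1+1/(d+1))^d\le e$.

Use $|S|\le2^{|S|-1}$, sum (8) over $o$, and apply Lemma 3. If $2\vartheta\le1$, then on (G1) and (G2),
$$\mathbb P(T>t\mid G_n)\le en^3\big(t^{-A}+(2\vartheta)^r\big).$$
Take $t=n^{4/A}$, and take $\lambda$ small enough that $(2\vartheta)^r\le n^{-4}$ for large $n$. The right side is then at most $2e/n$, for every initial configuration. ∎

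## 5. Survival at every infection rate

Now let $\lambda>0$ be arbitrary, and use the usual graphical construction, extended to negative times. Constants may depend on $\lambda$ and $\rho$.

For an integer $j$, call $(x,j)$ *open* if $x$ has no recovery mark in $[j,j+1]$ and has a waning mark in $[j,j+\frac12]$. This has probability $q=e^{-1}(1-e^{-\rho/2})$.

The step $(x,j)\to(x,j+1)$ is open if $(x,j)$ is open. For neighbours $x,y$, the step $(x,j)\to(y,j+1)$ is open if $(x,j)$ and $(y,j)$ are open and there is an arrow from $x$ to $y$ in $[j+\frac12,j+1]$. Put $p=1-e^{-\lambda/2}$. Every step is open with probability at least $c_0=pq^2$, and steps at different times are independent.

If $x$ is infected at time $j$ and the step to $(y,j+1)$ is open, then $y$ is infected at time $j+1$, whatever happens elsewhere. So open paths in any subgraph carry the infection. This is a discrete form of the forced-infection process of [10]. The structures below are related to the hierarchical stars of [7] and the connected stars of [6].

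A finite tree with root $u$ is a *$(t,h)$-reservoir* if, for every integer $j\in[0,t]$, it contains an open path from $(u,0)$ to $(u,j)$ with probability at least $h$.

A *$t$-hub* is a centre vertex joined to the roots of at least $t/h$ disjoint $(t,h)$-reservoirs, for some $h>0$.

A *$t$-chain* is a sequence of disjoint $t$-hubs whose consecutive centres $x_1,x_2,\dots$ are joined by paths (*links*) of length at most $L_t=\lfloor c_1t\rfloor$. The interiors of the links are disjoint from each other and from the hubs.

**Lemma 6.** One can choose $c_1>0$ and an integer $t_1\ge\max(2,1/c_1)$ so that for all integers $t\ge t_1$:

1. A $t$-chain of $\ell$ hubs contains an open path from time $0$ to time $10^\ell$ with probability at least $1-4\cdot10^{-\ell}$.
2. With positive probability, an infinite $t$-chain contains an open path from time $0$ that visits $x_1$ infinitely often.

*Proof.* By extending the chain we may assume it is infinite. Write $L=L_t$ and $\varepsilon_0=900^{-9}$. Choose $B$ with $3e^{-B}\le\varepsilon_0/2$. Put $W=(L+2)\lceil Bc_0^{-L-2}\rceil$ and $J_k=[kW,(k+1)W)$.

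Call an integer $j$ *ready* for $x$ if $(x,j-1)$ and $(x,j)$ are both open. For $i\ge1$ and $k\in\mathbb Z$, call the block $(i,k)$ *good* if both of the following hold.

- **(A)** Any two ready times of $x_i$ in $J_k\cup J_{k+1}$ are joined by an open path from $x_i$ to $x_i$ inside hub $i$.
- **(B)** For each $i'\ge1$ with $|i'-i|\le1$, there is an open path along the link from $x_i$ at a ready time in $J_{k+1}$ to $x_{i'}$ at a ready time in $J_{k+1}$. For $i'=i$ the link is trivial.

For (B), split $J_{k+1}$ into stretches of $L+2$ steps. In each stretch, consider the walk that stays at $x_i$ for one step, crosses the link, and then stays at $x_{i'}$. It is open with probability at least $c_0^{L+2}$. If it is open, deleting its first and last steps gives the required path. So (B) fails with probability at most $3e^{-B}$.

For (A), a given run of $t$ times contains no ready time with probability at most $(1-q^2)^{\lfloor t/2\rfloor}$. Ready times that differ by $1$ are joined directly. Now condition on the marks at $x_i$, and take ready times $j,j'$ with $2\le j'-j\le t$. Each reservoir, with root $u$, independently supplies an open path
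$$(x_i,j)\to(u,j+1)\to(u,j'-1)\to(x_i,j')$$
with probability at least $p^2q^2h$. So for large $t$, (A) fails with probability at most
$$2W\big[(1-q^2)^{\lfloor t/2\rfloor}+te^{-p^2q^2t}\big]\le We^{-ct}.$$
Since $W\le e^{CL}$, we may choose $c_1$ and then $t_1$ so that each block is bad with probability at most $\varepsilon_0$.

Blocks whose two indices agree modulo $3$ are independent. Hence any $U$ given blocks are all bad with probability at most $900^{-U}$.

We now use the Lipschitz percolation argument of [3]. Consider walks on pairs $(i,k)$ that start at height $i=0$. A walk may move up from $(i-1,k)$ to $(i,k)$ if the latter block is bad. It may always move down from $(i,k)$ to $(i-1,k\pm1)$ if $i\ge1$. Let $F(k)$ be one more than the greatest height reachable in column $k$.

If $F(k)>i\ge1$, some self-avoiding walk ending in column $k$ has $U\ge i$ up moves and at most $U$ down moves. For each $U$ there are at most $2\cdot9^U$ candidate walks. Therefore
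$$\mathbb P(F(k)>i)\le\sum_{U\ge i}2\cdot100^{-U}\le3\cdot100^{-i}.$$
So $F$ is finite. By construction, every block $(F(k),k)$ is good and $|F(k+1)-F(k)|\le1$.

Concatenating the paths that (A) and (B) provide for these blocks gives a bi-infinite open path. During $J_k$ it visits $x_{F(k)}$, and it stays in hubs $F(k-1)$ and $F(k)$ and the link between them. Part 1 follows from a union bound over $-1\le k\le10^\ell$. For part 2, $\mathbb P(F(k)=1)\ge0.97$ for every $k$. So with probability at least $0.97$, $F(k)=1$ for infinitely many $k\ge0$. ∎

### Reservoirs of logarithmic size

A single vertex is a $(t_1,q^{t_1})$-reservoir. Put $N_0=\lceil t_1q^{-t_1}\rceil$. Let $\mathrm{Cat}_\ell$ be a path of $\ell$ vertices, rooted at one end, with $N_0$ leaves attached to each of them. It is a $t_1$-chain of $\ell$ hubs.

We claim that $\mathrm{Cat}_\ell$ is a $(10^\ell,c_0^{2\ell}/2)$-reservoir. For $j<2\ell$, use the path that stays at the root. For $2\ell\le j\le10^\ell$, Lemma 6 gives an open path from time $\ell$ to time $j-\ell$ with probability at least $1/2$. Each of its ends can be connected to the root in $\ell$ further steps, with conditional probability at least $c_0^\ell$.

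In particular, with $\ell(t)=\lceil\log_{10}t\rceil$, the tree $\mathrm{Cat}_{\ell(t)}$ is a $(t,t^{-C})$-reservoir for all $t\ge2$.

### Hubs are common enough

Suppose $\xi$ has no stretched-exponential moment. Then it is unbounded. So a Galton–Watson tree contains $\mathrm{Cat}_{\ell(t)}$ at its root with probability at least $\mathbb P(\xi>N_0)^{\ell(t)}\ge t^{-C'}$.

Fix an integer $C_2>C+C'+1$ and put $k=t^{C_2}$. Call a vertex a *site* if it has more than $k$ children, and at least $t^{C+1}$ of its first $k$ children are roots of copies of $\mathrm{Cat}_{\ell(t)}$ in their subtrees. A site is the centre of a $t$-hub. For large $t$, Chebyshev's inequality gives
$$\mathbb P(\text{the root is a site})\ge\tfrac12\mathbb P(\xi>t^{C_2}).$$

For infinitely many integers $t$ we have $\mathbb P(\xi>t^{C_2})\ge e^{-\sqrt t}$. Otherwise $\mathbb E\exp(\xi^b)$ would be finite for $b<1/(2C_2)$. Since $L_t$ grows linearly and $m>1$, we can fix $t\ge t_1$ with
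$$m^{L_t-1}\,\mathbb P(\text{the root is a site})>4.\tag{9}$$

The *successors* of a site $x$ are the sites at distance $L_t$ from $x$ in the subtree of its $(k+1)$-st child. A sequence of sites, each a successor of the previous one, gives a $t$-chain.

### Proof of Theorem 1(b)

Sites and their successors form a branching process, which is supercritical by (9). So the tree contains an infinite $t$-chain with positive probability. By the zero–one law for inherited properties [12, Chapter 5], it does so almost surely when it is infinite.

By Lemma 6, for some vertex $y$ there is, with positive probability, an open path from $(y,0)$ that visits $x_1$ infinitely often. Shift this event in time and precede it by an open path from the root to $y$. Then $x_1$ is infected at infinitely many integer times. At each such time, the infection has conditional probability at least $c_0^{\mathrm{dist}(x_1,\rm root)}$ of travelling straight to the root. The conditional Borel–Cantelli lemma completes the proof. ∎

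### Proof of Theorem 2(b)

If $D$ has no stretched-exponential moment, neither does $\xi$. Fix $t$ and $k$ as in (9). We find a chain of linear length by depth-first search, keeping a stack of unpaired half-edges.

A *stage* begins by removing the top half-edge from the stack. If the stack is empty, it takes any unpaired half-edge and declares its vertex discovered. From this half-edge it reveals pairings breadth-first to depth $L_t+\ell(t)+1$, where the first vertex found has depth $1$. At vertices of depth $L_t$, only the first $k$ forward half-edges are explored.

The stage is aborted as soon as a pairing leads to a previously discovered vertex, or the degrees found in the stage sum to more than a constant $B$. If it is not aborted, it pushes the $(k+1)$-st forward half-edge of every site at depth $L_t$. Any half-edge that becomes paired is removed from the stack.

In the Galton–Watson tree, (9) and monotone convergence let us fix $B$ so that the mean number of half-edges pushed exceeds $4$. There are finitely many non-aborted outcomes, and each involves at most $B$ pairings.

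In $G_n$, the first $\varepsilon n$ stages discover $O(\varepsilon n)$ vertices and make $O(\varepsilon n)$ pairings. During these stages, a pairing leads to an undiscovered vertex of degree $d\le B$ with probability at least $\mathbb P(\xi=d-1)-O(\varepsilon)-o(1)$. So for small $\varepsilon$, each stage pushes at least $3$ half-edges in conditional expectation.

A stage pushes at most $B$ half-edges. It removes at most two: the one it starts from, and possibly the one it hits when aborting. By Azuma's inequality, whp the stack has at least $\varepsilon n/2$ entries after $\lfloor\varepsilon n\rfloor$ stages.

Give each pushed half-edge a generation one greater than that of the half-edge that began its stage, with restarts having generation $0$. Since the stack is last-in, first-out, it holds at most $B$ entries of each generation. Some entry therefore has generation at least $\varepsilon n/(2B)$, and $G_n$ contains a $t$-chain with that many hubs. Lemma 6 gives $T\ge e^{cn}$ whp.

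For the upper bound, a unit time interval contains no arrow and a recovery mark at every vertex with probability $e^{-\lambda\Sigma}(1-e^{-1})^n$. So $T\le e^{Cn}$ whp, for every $D$ with finite mean. ∎

### Proof of the lower bound in Theorem 2(a)

Fix $d\ge N_0+2$ with $\mathbb P(D=d)>0$. Make $\lfloor\sqrt n\rfloor$ successive attempts to grow $\mathrm{Cat}_\ell$, with $\ell=\lfloor c\log n\rfloor$, from undiscovered vertices of degree $d$. Each pairing succeeds with conditional probability at least $\mathbb P(\xi=d-1)/2$. For small $c$, each attempt therefore succeeds with conditional probability at least $n^{-1/4}$. Whp some attempt succeeds, and Lemma 6 gives $T\ge10^\ell$ whp. ∎

## 6. Survival when immunity is long

Put $\hat\lambda=\lambda/(1+\lambda)$. Parts (c) rest on one observation: along a path, immunity costs only a polynomial factor compared with SIR.

A *controlled* SIRS process on a finite induced subgraph $F$ uses the usual clocks in $F$. In addition, a predictable control decides which arrows entering $F$ from outside act as transmissions. The restriction of a true or controlled process to an induced subgraph is a controlled process.

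**Lemma 7.** Let $y_0,\dots,y_l$ be a self-avoiding path, let $L\ge\max(l,1)$, and suppose $y_0$ is infected at time $0$. For any states of the other vertices and any control, with probability at least
$$h_L=\frac{\hat\lambda^L}{4e\,(2L)^{1/\rho}}$$
the vertex $y_l$ is infected at some integer time in $[1,s_L]$, where $s_L=\lceil\rho^{-1}\log(2L)\rceil+2L+1$.

*Proof.* Put $t_0=\rho^{-1}\log(2L)$. With probability at least $1/2$, each of $y_1,\dots,y_l$ has a waning mark in $[0,t_0]$. Condition on the waning marks and assume this event.

Let $f(t)$ be the largest $i$ such that $y_i$ has been infected at some time in $[0,t]$, and call $y_{f(t)}$ the *front*. Since $f(t-)$ is predictable, the recovery marks at $y_{f(t-)}$ and the arrows from $y_{f(t-)}$ to $y_{f(t-)+1}$ form independent Poisson processes of rates $1$ and $\lambda$. Once $f=l$, use an auxiliary clock for the arrows.

With probability at least $e^{-t_0}\cdot\hat\lambda^L\cdot\frac12\cdot e^{-1}$, all of the following occur:

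- there is no recovery mark at the front before $t_0$;
- the first $L$ points of the two processes after $t_0$ are arrows;
- these points occur by time $t_0+2L$;
- there is no recovery mark at the front for one time unit after the last of them.

On this event the front is infected throughout. After $t_0$, the vertex following the front is susceptible, because it has had a waning mark and has not been infected since time $0$. So each of the $L$ arrows advances the front unless it is already at $y_l$. ∎

### Proof of Theorem 1(c)

The hypothesis says $\hat\lambda^2m>1$. Choose $L$ so that $\omega=h_L^2/(2s_L)$ satisfies $\omega m^L>1$. We follow Pemantle's scheme [14] of sending the infection down the tree and back. Dynamic programming takes the place of monotonicity.

Fix the tree. Let $F_k(x)$ consist of $x$ and its descendants within distance $kL$. Let $u_k(x)$ be the infimum, over controlled processes on $F_k(x)$ that start with $x$ infected, of the probability that $x$ is infected at an integer time in $[k,2ks_L]$. Thus $u_0=1$. We claim that for $k\ge1$,
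$$u_k(x)\ge\omega\Big(1-\prod_z(1-u_{k-1}(z))\Big),\tag{10}$$
where $z$ ranges over the descendants of $x$ at distance $L$.

Fix a controlled process on $F_k(x)$. Let $S=\sum_zu_{k-1}(z)$. Let $Z_j$ be the set of those $z$ infected at time $j$, and put $S_j=\sum_{z\in Z_j}u_{k-1}(z)$. By Lemma 7, some integer $j\in[1,s_L]$ has $\mathbb ES_j\ge h_LS/s_L$.

Say that $z$ *succeeds* if it is infected at an integer time in $j+[k-1,2(k-1)s_L]$. Given the history up to time $j$,
$$\mathbb P(\text{no }z\in Z_j\text{ succeeds})\le\prod_{z\in Z_j}(1-u_{k-1}(z))\le\frac1{1+S_j}.\tag{11}$$

To prove the first inequality, note that a controlled process on $F_{k-1}(z)$ has finitely many states and finitely many actions $a$, with generators $\mathcal L_a$. Let $V_z(t,\sigma)$ be the largest probability, from state $\sigma$ at time $t$, that $z$ is uninfected at all remaining integer times of its window. Bellman's equation gives $\partial_tV_z+\mathcal L_aV_z\le0$ for every $a$ between integer times. At an integer time $t$ in the window, $V_z(t-,\sigma)$ equals $V_z(t,\sigma)$ if $z$ is uninfected in $\sigma$, and equals $0$ otherwise.

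Each clock ring changes at most one of the disjoint subtrees $F_{k-1}(z)$. By the product rule, $\prod_{z\in Z_j}V_z$, multiplied by the indicator that no $z\in Z_j$ has yet succeeded, is therefore a supermartingale. This proves (11).

Since $S_j\le S$, some $z$ succeeds with probability at least
$$\frac{\mathbb ES_j}{1+S}\ge\frac{h_L}{2s_L}\min(1,S).$$
At the first success, apply Lemma 7 to the path from $z$ back to $x$. This gives $u_k(x)\ge\omega\min(1,S)$, which implies (10).

Now perform site percolation with parameter $\omega$ on the tree formed by generations $0,L,2L,\dots$. Let $\theta(x)$ be the probability of an infinite open descending path from $x$. Then $\theta$ satisfies (10) with equality, so $u_k\ge\theta$ by induction.

Since $\omega m^L>1$, we have $\theta({\rm root})>0$ with positive probability, and hence for almost every infinite tree by the zero–one law. The root is infected at arbitrarily late times with probability at least $\inf_ku_k({\rm root})\ge\theta({\rm root})$. ∎

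### Proof of Theorem 2(c)

By part (b) we may assume $m<\infty$. The hypothesis says $\hat\lambda m>1$. Fix $m_1\in(1/\hat\lambda,m)$.

We use local convergence in probability of the configuration model [9, Chapter 4]. For any property determined by a ball of fixed radius, the fraction of vertices having it converges in probability to its probability at the root of the *limit tree*. In that tree the root has $D$ children and every other vertex independently has $\xi$ children.

**Lemma 8.** There is an integer $R\ge1$ such that for every multiple $L\ge2R$ of $R$ there is $\varepsilon>0$ with the following property. Whp $G_n$ has a vertex set $V_*$ with $|V_*|\ge\varepsilon n$ such that every $U\subset V_*$ with $|U|\ge\varepsilon n$ has at least $m_1^{L-R}\varepsilon n/4$ vertices of $V_*$ within distance $L$.

*Proof.* Choose $\Delta$ with $m_\Delta=\mathbb E[\xi;\xi<\Delta]>m_1$. Let $H$ be the subgraph induced by the vertices of degree at most $\Delta$.

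The *branch* of a half-edge is the set of endpoints of self-avoiding paths in $H$, of length between $1$ and $L$, that begin with that half-edge. Put $V_0=V(H)$. Let $V_{i+1}$ consist of the vertices of $V_i$ having three half-edges whose branches each contain at least $m_1^{L-R}$ vertices of $V_i$. Then $|V_i|/n\to\theta_i$ in probability, where $\theta_i$ is the corresponding probability in the limit tree.

*The limit $\theta_\infty=\lim\theta_i$ is positive for a suitable $R$.* In the limit tree, the descendants within $H$ of a non-root vertex of $H$ form a Galton–Watson tree with bounded offspring and mean $m_\Delta$. Work inside $H$. Call every edge $0$-rich. Call an edge from $x$ to a child $(i+1)$-rich if at least $m_1^R$ vertices below it, at distance $R$ from $x$, each have two $i$-rich child edges. Let $a_i$ be the probability that an edge of $H$ is $i$-rich.

Fix $m_2\in(m_1,m_\Delta)$. By $L^2$ convergence of the normalised generation sizes, there is $c>0$ such that for all large $R$, with probability at least $c$, there are at least $m_2^R$ vertices below the edge at distance $R$ from $x$. If $a_i\ge c/2$, each of them independently has two $i$-rich child edges with probability at least some $c'>0$ that does not depend on $i$ or $R$. For large $R$ this gives $a_{i+1}\ge c/2$.

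So an edge is *rich*, meaning $i$-rich for all $i$, with positive probability. By local finiteness, below a rich edge there are at least $m_1^R$ vertices at distance $R$ that have two rich child edges.

With positive probability the root lies in $H$ and has three rich edges. In that case mark the root, and recursively mark the vertices just described below the rich edges of marked vertices. The branch of each rich edge at a marked vertex contains at least $m_1^L$ marked vertices. At a marked vertex other than the root, the branch of the parent edge contains at least $m_1^{L-R}$ marked vertices: go up to the preceding marked vertex and down another rich edge. By induction, all marked vertices lie in every $V_i$. Hence $\theta_\infty>0$.

*Small sets are sparse.* Put $\eta=\Delta^{-L-1}/4$ and $k_v=\lfloor(1+\eta)v\rfloor+1$. By (2), the expected number of $v$-vertex subsets of $H$ that span at least $k_v$ edges is at most
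$$(en/v)^v\,2^{\Delta v}\,(C\Delta v/n)^{k_v}\le\big(C'(v/n)^\eta\big)^v.$$
For small $\delta>0$, the sum over $1\le v\le\delta n$ tends to $0$. So whp every set of $v\le\delta n$ vertices of $H$ spans at most $(1+\eta)v$ edges.

*Disjoint branches.* This count is in the spirit of [13, 14]. Choose $\varepsilon<\min(\theta_\infty/2,\delta\Delta^{-L-1})$. Then choose $i$ with $\theta_i-\theta_{i+1}<\varepsilon/4$, and put $V_*=V_i$.

Given $U$, choose $U'\subset U\cap V_{i+1}$ of size $\lceil\varepsilon n/2\rceil$. Let $\Gamma$ be the subgraph induced by the vertices within $H$-distance $L$ of $U'$. It has at most $\Delta^{L+1}|U'|\le\delta n$ vertices, so $e(\Gamma)-v(\Gamma)\le|U'|/4$.

Split each vertex of $U'$ into separate *terminals*, one for each of its half-edges in $\Gamma$. Suppose the resulting components contain $n_1,n_2,\ldots\ge1$ terminals. Counting the edges of a spanning forest gives
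$$e(\Gamma)\ge v(\Gamma)-|U'|+\sum_j(n_j-1).$$
So at most $2\sum_j(n_j-1)\le5|U'|/2$ terminals share their component with another terminal.

Of the $3|U'|$ half-edges supplied by the definition of $V_{i+1}$, at least $|U'|/2$ therefore correspond to the only terminal of their component. Their branches lie in distinct components, and each contains at least $m_1^{L-R}$ vertices of $V_*$. ∎

Since $\hat\lambda m_1>1$, we can fix a multiple $L\ge2R$ of $R$ with $h_Lm_1^{L-R}/(4s_L)\ge2$. Take $\varepsilon$ and $V_*$ from Lemma 8.

Consider any configuration with at least $\varepsilon n$ infected vertices in $V_*$. By Lemmas 7 and 8 there is an integer $j\in[1,s_L]$, depending on the configuration, such that the expected number of infected vertices in $V_*$ at time $j$ is at least $2\varepsilon n$. It remains to show concentration.

Let $E_z$ be the event that no self-avoiding path of length $r$ ending at $z$ carries a time-ordered sequence of arrows in $[0,s_L]$. A disagreement between two processes with the same clocks spreads only along arrows. So on $E_z$, the state of $z$ up to time $s_L$ is the same as in the process on the ball $B(z,r)$. For a given initial configuration, the indicator
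$$\chi_z=\mathbf 1\{E_z\text{ holds and }z\text{ is infected at time }j\}$$
therefore depends only on the clocks in $B(z,r)$.

Call $z$ *tame* if $\mathbb P(E_z^c\mid G_n)\le\varepsilon/4$ and $|B(z,2r)|\le\Delta'$. In the limit tree, the expected number of paths of length $r$ from the root is $m^{r-1}\mathbb ED$. By (1), Markov's inequality and local convergence, we can choose $r$ and then $\Delta'$ so that whp all but $\varepsilon n/4$ vertices are tame.

The sum of $\chi_z$ over tame $z\in V_*$ has mean at least $3\varepsilon n/2$. A greedy colouring splits the tame vertices into $\Delta'$ classes such that the balls $B(z,r)$ within each class are disjoint. Hoeffding's inequality in each class shows that the sum is at least $\varepsilon n$ with probability at least $1-e^{-cn}$, uniformly in the initial configuration.

Applying this $\lceil e^{cn/2}\rceil$ times with the Markov property gives $T\ge e^{cn/2}$ whp. The matching upper bound was proved in Section 5. ∎

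**Remark.** The constant $1/(m-1)$ cannot be lowered uniformly in $\rho$. Take $D\equiv d\ge3$, so that $m=d-1$. During one infectious period, a vertex infects a given neighbour at most once plus the number of that neighbour's waning marks in the period. Infecting its own infector requires such a mark. So each infection after the initial ones causes at most $(d-1)\hat\lambda+d\rho$ further infections on average. If $\lambda<1/(m-1)$ and $\rho$ is small, this is less than $1$, and hence $\mathbb ET=O(n)$.
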